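\documentclass[11pt]{article}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{Equitable partitions of matroids into almost-bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a matroid of rank $r$ whose ground set is a union of $n$ disjoint bases, and let $f$ be a set function that changes by at most $1$ when an element is added. We prove that the ground set can be partitioned into $n$ sets of size $r$, each of rank at least $r-60$, whose values under $f$ differ by at most $180$. Here $n$ is arbitrary, and $f$ need not be additive or monotone. The best previous result, due to Barman, guarantees rank $r/2$ and balances $f$ up to a multiplicative factor and a polylogarithmic additive term. We can also balance $d$ additive functions at the same time, with errors $O(d+1)$. The proof rounds continuous families of fractional partitions on low-dimensional faces of a matroid intersection polytope, and then applies a Borsuk--Ulam theorem with a parameter to one prime-power factor of $n$ at a time.
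\end{abstract}

\section{Introduction}

Many questions in discrepancy theory and fair division ask for a partition of a finite set into parts of nearly equal value, where every part must also have some prescribed structure. Matroids give a common language for many such structures, including spanning trees, bases of vector spaces, and bundles of goods subject to quotas. The problem is by now well understood when value is measured by a single additive function. In this paper we treat values that are not additive.

Call a matroid $M$ on a ground set $E$ an \emph{$n$-block matroid} if $E$ can be partitioned into $n$ bases. A conjecture going back to Fekete and Szab\'o~\cite{FS} asserted that these bases can be chosen to share any given subset of $E$ as evenly as possible. It was proved by Akrami, Liu, Raj and V\'egh~\cite{ALRV}. B\'erczi, Liu, Reis and Tarnawski~\cite{BLRT} extended the result to nonnegative weights, finding a partition into bases whose weights differ by at most the largest weight of an element. These questions are closely tied to fair division under matroid constraints~\cite{BB,DFS}.

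A set function $f\colon 2^E\to\R$ is \emph{Lipschitz} if $|f(S\cup\{e\})-f(S)|\le 1$ for all $S\subseteq E$ and $e\in E$. Rank functions are examples, as are cut functions of graphs and spectral norms of sums of matrices, after scaling. For such functions, rebalancing two parts can move both of them further from all the others, and topological methods have been used instead. Hollender, Manurangsi, Meka and Suksompong~\cite{HMMS} obtained discrepancy bounds for unconstrained partitions when $n$ is a prime power. Partitions into parts of nearly equal size were studied by Dupr\'e la Tour and Igarashi~\cite{DI} and in~\cite{BFD}, and Dupr\'e la Tour~\cite{D} treated three parts under a laminar matroid constraint.

For general matroids, the strongest result we know of is due to Barman~\cite[Theorem 11]{Barman}. Using Kneser hypergraphs, he partitions an $n$-block matroid of rank $r$ into sets $E_1,\dots,E_n$ of size $r$ that satisfy, for a nonnegative Lipschitz $f$ and $0<\eta\le1$,
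\[
 \rk(E_i)\ge \frac r2 \qquad\text{and}\qquad f(E_i)\le(1+\eta)f(E_j)+O\Big(\frac{\log|E|\,\log n}{\eta}\Big).
\]
Thus the parts may lose half of their rank, and the error in $f$ grows with the matroid, whereas neither happens in the additive case. This leaves the following problem open.

\begin{problem}\label{prob:main}
For Lipschitz functions on $n$-block matroids, can the loss of rank and the difference between the values both be bounded independently of $r$?
\end{problem}

We show that they can, and that the bounds need not depend on $n$ either.

\begin{theorem}\label{thm:main}
Let $M$ be an $n$-block matroid of rank $r$ on $E$, and let $f\colon 2^E\to\R$ be Lipschitz. Then $E$ has a partition into sets $E_1,\dots,E_n$ of size $r$ such that, for all $i,j\in[n]$,
\[
 \rk(E_i)\ge r-60\qquad\text{and}\qquad |f(E_i)-f(E_j)|\le 180.
\]
\end{theorem}

For example, a union of $n$ edge-disjoint spanning trees can be split into $n$ spanning subgraphs with equally many edges and at most $61$ components each, on which any given Lipschitz graph parameter is equal up to an absolute constant. We have not tried to optimise the constants. Our method does not make the parts exact bases; we return to this in Section~\ref{sec:open}.

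Theorem~\ref{thm:main} is the case $d=0$ of a result that allows additive side constraints. For $w\colon E\to\R^d$, write $w(S)=\sum_{e\in S}w(e)$.

\begin{theorem}\label{thm:weights}
Let $M$ and $f$ be as in Theorem~\ref{thm:main}, let $d\ge0$, and let $w\colon E\to[-1,1]^d$. Then $E$ has a partition into sets $E_1,\dots,E_n$ of size $r$ such that, for all $i,j\in[n]$,
\[
 \rk(E_i)\ge r-30(d+2),\qquad \Big\|w(E_i)-\frac{w(E)}n\Big\|_\infty\le45(d+2),\qquad |f(E_i)-f(E_j)|\le90(d+2).
\]
\end{theorem}

Barman~\cite{Barman} also considers a knapsack constraint, and obtains parts of weight at most $1+\varepsilon$ times the average. The case $d=1$ of Theorem~\ref{thm:weights} replaces this by an additive error, with a matroid constraint imposed as well.

In fair division, one often assumes that the valuation is monotone but makes no assumption on the size of its marginals. For agents who share such a valuation, we obtain a feasible allocation that is envy-free up to a bounded number of goods and discards a bounded number of goods per agent.

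\begin{theorem}\label{thm:monotone}
Let $M$ be a matroid whose ground set $E$ can be partitioned into $n$ independent sets, and let $v\colon2^E\to\R$ be nondecreasing. Then there are disjoint independent sets $A_1,\dots,A_n$ covering all but at most $60n$ elements of $E$, and subsets $T_j\subseteq A_j$ of size at most $120$, such that $v(A_i)\ge v(A_j\setminus T_j)$ for all $i,j\in[n]$.
\end{theorem}

\subsection{Outline}

All three theorems follow from one statement about fractional partitions. For a matroid $N$ on $E$ and $y\in[0,1]^E$, let
\[
 \dist_N(y)=\min\{\|y-\one_B\|_1 : B\text{ is a basis of }N\}.
\]
We extend $w$ linearly, so that $w(y)=\sum_e y(e)w(e)$.

\begin{theorem}\label{thm:fractional}
Let $M$ be an $n$-block matroid on $E$, let $\Phi\colon[0,1]^E\to\R$ be continuous, and let $w\colon E\to\R^d$. Then there are $y_1,\dots,y_n\in[0,1]^E$ with sum $\one_E$ such that $\Phi(y_1)=\dots=\Phi(y_n)$ and, for every $i\in[n]$,
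\[
 w(y_i)=w(E)/n\qquad\text{and}\qquad\dist_M(y_i)\le15(d+2).
\]
\end{theorem}

Only the last condition is difficult, since $y_i=\one_E/n$ satisfies the others. In Section~\ref{sec:rounding} we show that a $D$-dimensional family of fractional partitions into bases can be rounded, continuously and symmetrically, so that the total distance of the parts from bases is $O(D)$.

In Section~\ref{sec:parts} we prove Theorem~\ref{thm:fractional}. To split a set into $q$ parts, where $q$ is a prime power, we apply a Borsuk--Ulam theorem to a family of dimension $O((d+1)q)$. The distance from a basis is one of the quantities that we equalise. Each part therefore receives a $1/q$ share of the total error, which is why our bounds do not depend on $n$. To pass from prime powers to all $n$, we use the induction on multivalued functions devised by Akopyan, Avvakumov and Karasev~\cite{AAK} for partitions of convex bodies; see also~\cite{AK}. Section~\ref{sec:integral} deduces Theorems~\ref{thm:weights} and~\ref{thm:monotone}, and Section~\ref{sec:open} lists some questions that remain.

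\textbf{Notation and terminology:}
We write $[n]=\{1,\dots,n\}$, $\one_S$ for the indicator vector of $S$, and $x(S)=\sum_{e\in S}x(e)$. The \emph{base polytope} of a matroid $N$ on $E$ is
\[
 \{x\in\R_{\ge0}^E : x(T)\le\rk_N(T)\text{ for all }T\subseteq E,\ x(E)=\rk_N(E)\}.
\]
Its integral points are the indicator vectors of bases. If $M$ has $m$ disjoint bases, then by the matroid union theorem the unions of $m$ disjoint bases of $M$ are the bases of a matroid; see~\cite{Schrijver} for this and other background. For a finite group $G$, a \emph{free $G$-complex} is a finite simplicial complex with a simplicial action of $G$ that is free on its points. A \emph{$G$-map} is a continuous equivariant map. The \emph{$D$-skeleton} of a polytope is the union of its faces of dimension at most $D$. For a nonempty polytope it is $(D-1)$-connected.

\section{Rounding continuous families}\label{sec:rounding}

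Throughout this section, $(N_j)_{j\in J}$ is a finite family of matroids on $E$. We regard $x\in\R^{E\times J}$ as a matrix with rows indexed by $E$ and columns $x_j$, and define
\begin{align*}
 \Delta&=\{x\in[0,1]^{E\times J} : \text{every row of $x$ has sum }1\},\\
 P&=\{x\in\Delta : x_j\text{ lies in the base polytope of $N_j$ for every }j\}.
\end{align*}
The rounding has two steps.

\textbf{Step 1: Faces of small dimension.}
We encode the fractional entries on a face of $P$ as the edges of a graph, and show that its cyclomatic number is at most the dimension of the face. Apart from a few edges, the graph then consists of paths and cycles.

\textbf{Step 2: Cutting the paths.}
Each path has two alternating integral states, and switching between them in the middle of the path costs only a constant. We sweep such a switch along the paths to contract a family of points, paying this constant once for each dimension of the family.

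Bounding the cyclomatic number and then cutting paths is the method by which Hogan, Scott and Tsarev~\cite[Section 2]{HST} round a fractional bipartite matching subject to linear constraints. Grandoni and Zenklusen~\cite{GZ} had earlier combined low-dimensional faces with necklace splitting for budgeted matchings. The decomposition along tight sets is standard, and is used for additive rounding in matroid intersection in~\cite{LOSZ,BKV}. What we need beyond these ideas is to make the cuts compatibly on all faces at once.

\subsection{Faces of small dimension}

Let $F$ be a nonempty face of $P$, and let $x$ be a point in its relative interior. An entry $(e,j)$ is \emph{fractional} if $0<x(e,j)<1$, and a set $T\subseteq E$ is \emph{$j$-tight} if $x_j(T)=\rk_{N_j}(T)$. Neither notion depends on the choice of $x$. The entries that are not fractional are constant on $F$, and the tight sets are tight at every point of $F$.

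The \emph{$j$-blocks} of $F$ are the classes of elements that lie in exactly the same $j$-tight sets. A subface of $F$ has at least the same tight sets, so its blocks refine those of $F$.

\begin{lemma}\label{lem:blocks}
Let $F$ be a nonempty face of $P$ and let $j\in J$.
\begin{enumerate}
\item[(i)] For each $j$-block $C$, the sum $z_j(C)$ is the same integer for all $z\in F$.
\item[(ii)] The entry $(e,j)$ is fractional if and only if the $j$-block containing $e$ has at least two elements.
\item[(iii)] Suppose that $z\in F$ and $z_j=\one_B$. Then $B$ contains exactly one element of each two-element $j$-block. Replacing this element by the other one, in any number of these blocks, gives a basis of $N_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By submodularity, the $j$-tight sets are closed under union and intersection. Take a maximal chain $\varnothing=T_0\subset\dots\subset T_m=E$ of them. If a tight set $T$ separated two elements of $T_i\setminus T_{i-1}$, then $T_{i-1}\cup(T\cap T_i)$ could be added to the chain. The blocks are therefore the sets $T_i\setminus T_{i-1}$, which gives (i).

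By (i), the entry in a singleton block is not fractional. Conversely, if $x(e,j)=1$ then $\{e\}$ is tight, and if $x(e,j)=0$ then $E\setminus\{e\}$ is tight. In either case $\{e\}$ is a block, proving (ii).

For (iii), a set that meets each $T_i\setminus T_{i-1}$ in a basis of the minor $(N_j|T_i)/T_{i-1}$ is a basis of $N_j$. The basis $B$ has this form, because $|B\cap T_i|=\rk_{N_j}(T_i)$ for all $i$. Suppose that $T_i\setminus T_{i-1}=\{e,e'\}$. The two entries are fractional and have an integer sum, so their sum is $1$ and the minor has rank $1$. Moreover,
\[
 \rk_{N_j}(T_{i-1}\cup\{e\})\ge x_j(T_{i-1})+x(e,j)>\rk_{N_j}(T_{i-1}),
\]
and likewise for $e'$. Hence both $\{e\}$ and $\{e'\}$ are bases of the minor.
\end{proof}

Define a bipartite graph $H_F$ as follows. Its nodes on one side are the rows that contain a fractional entry. Its nodes on the other side are the pairs $(j,C)$, where $C$ is a $j$-block with $|C|\ge2$. Each fractional entry $(e,j)$ is an edge, joining row $e$ to the $j$-block that contains $e$. Since rows sum to $1$, every node has degree at least $2$.

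\begin{lemma}\label{lem:degrees}
The nodes of $H_F$ of degree at least $3$ have total degree at most $6\dim F$. Every vertex of $P$ is integral.
\end{lemma}

\begin{proof}
Given a cycle of $H_F$, put $+1$ and $-1$ alternately on its edges to obtain $u\in\R^{E\times J}$. This vector is supported on fractional entries. It sums to zero on every row and every block, and so on every tight set. Thus $x\pm\varepsilon u\in P$ for small $\varepsilon>0$, and both points lie in $F$ because $F$ is a face.

The vectors arising from the fundamental cycles of a spanning forest are linearly independent. So the cyclomatic number of $H_F$ is at most $\dim F$, which implies that $\sum_\nu(\deg\nu-2)\le2\dim F$, where $\nu$ runs over the nodes. All terms are nonnegative, and $\deg\nu\le3(\deg\nu-2)$ when $\deg\nu\ge3$. This gives the first assertion. If $\dim F=0$, then $H_F$ is a forest with no node of degree less than $2$, so it is empty.
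\end{proof}

\subsection{Cutting the paths}

A \emph{link} of $F$ is a pair $(j,\{e,e'\})$ such that $\{e,e'\}$ is a two-element $j$-block and each of the rows $e,e'$ has exactly two fractional entries. Let $\Delta_F$ be the set of points of $\Delta$ that vanish at every entry that vanishes on $F$. Since rows sum to $1$, a point of $\Delta_F$ agrees with $F$ at all entries that are not fractional. For $y\in\Delta_F$, define
\[
 \cost_F(y)=\sum_{\text{links }(j,\{e,e'\})}\big(1-|y(e,j)-y(e',j)|\big).
\]
Each term lies in $[0,1]$, and every term is zero when $y$ is a vertex of $F$.

\begin{lemma}\label{lem:cost}
Let $F$ be a nonempty face of $P$.
\begin{enumerate}
\item[(i)] If $y\in\Delta_F$, then $\sum_{j\in J}\dist_{N_j}(y_j)\le\cost_F(y)+6\dim F$.
\item[(ii)] If $F'$ is a nonempty face of $F$ and $y\in\Delta_{F'}$, then $y\in\Delta_F$ and $\cost_F(y)\le\cost_{F'}(y)$.
\item[(iii)] There is a homotopy $\Gamma_t\colon\Delta_F\to\Delta_F$ from the identity to a constant map such that $\cost_F(\Gamma_t(y))\le\cost_F(y)+3$ for all $t$ and $y$.
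\end{enumerate}
\end{lemma}

\begin{proof}
Fix a vertex $z$ of $F$. By Lemma~\ref{lem:degrees}, it is integral.

(i) Start with the basis given by $z_j$, and in each two-element $j$-block select an element at which $y_j$ is largest. By Lemma~\ref{lem:blocks}(iii), this gives a basis $B_j$. We estimate $\sum_j\|y_j-\one_{B_j}\|_1$ block by block.

Singleton blocks contribute nothing. A block $\{e,e'\}$ contributes exactly $1-|y(e,j)-y(e',j)|$, so the links contribute $\cost_F(y)$ in total. Any other two-element block contributes at most $1$, and is adjacent in $H_F$ to a row of degree at least $3$. A larger block contributes at most its degree. By Lemma~\ref{lem:degrees}, these last two kinds of block contribute at most $6\dim F$ together.

(ii) Clearly $\Delta_{F'}\subseteq\Delta_F$. Let $(j,\{e,e'\})$ be a link of $F$. Its two entries sum to $1$ on $F'$. If they are not fractional on $F'$, then $y$ takes the values $0$ and $1$ on them, and the link contributes nothing to $\cost_F(y)$.

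Otherwise both entries are fractional on $F'$. The blocks of $F'$ refine those of $F$, so Lemma~\ref{lem:blocks}(ii) shows that $\{e,e'\}$ is a $j$-block of $F'$. Each of the rows $e,e'$ has at least two fractional entries on $F'$, and no more than it has on $F$. Hence $(j,\{e,e'\})$ is also a link of $F'$, and it contributes equally to both costs.

(iii) Regard each link $(j,\{e,e'\})$ as an edge between $e$ and $e'$. The resulting multigraph on $E$ has maximum degree at most $2$, so its components are paths and cycles. Order $E$ one component at a time, following each path or cycle. In this order, move the rows of $y$ linearly to the corresponding rows of $z$, one row at a time. This defines a homotopy within $\Delta_F$ from the identity to the constant map $z$.

At any moment, a link between two finished rows costs $0$, and a link between two untouched rows costs what it did in $y$. The only other links are those at the moving row, of which there are at most two, and possibly the link that closes the current cycle. Each costs at most $1$.
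\end{proof}

Now let a finite group $G$ act on $J$ in such a way that $N_{\gamma j}=N_j$ for all $\gamma\in G$ and $j\in J$. Then $G$ acts on $P$ and $\Delta$ by permuting columns, and $\cost_{\gamma F}(\gamma y)=\cost_F(y)$.

\begin{theorem}\label{thm:rounding}
Let $K$ be a free $G$-complex of dimension at most $D$, and let $g$ be a $G$-map from $K$ to the $D$-skeleton of $P$. Then there is a $G$-map $h\colon K\to\Delta$ such that, for every $u\in K$, the matrix $h(u)$ vanishes wherever $g(u)$ does, and
\[
 \sum_{j\in J}\dist_{N_j}(h(u)_j)\le9D.
\]
\end{theorem}

\begin{proof}
We first assign a face of $P$ to each simplex, by simplicial approximation. The vertices of the barycentric subdivision of the $D$-skeleton correspond to its nonempty faces $F$. Let $O_F$ be the open star of the vertex corresponding to $F$. After repeated barycentric subdivision of $K$, the closed star of each vertex $v$ of $K$ is mapped by $g$ into some $O_{F(v)}$. As the action is free, we may choose $F(v)$ for one vertex in each orbit and set $F(\gamma v)=\gamma F(v)$.

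Let $\sigma$ be a simplex of $K$ and let $u\in\sigma$. The point $g(u)$ lies in $O_{F(v)}$ for every vertex $v$ of $\sigma$. So these faces $F(v)$ form a chain, and all lie in the smallest face containing $g(u)$. Let $F(\sigma)$ be the largest of them. Then $\dim F(\sigma)\le D$, the assignment is equivariant, and $F(\tau)\subseteq F(\sigma)$ whenever $\tau\subseteq\sigma$. Also, every entry that vanishes at $g(u)$ vanishes on $F(\sigma)$.

We construct $h$ by induction on the dimension of $\sigma$, maintaining that
\begin{equation}\label{eq:invariant}
 h(u)\in\Delta_{F(\sigma)}\quad\text{and}\quad\cost_{F(\sigma)}(h(u))\le3\dim\sigma\qquad\text{for all }u\in\sigma.
\end{equation}
No nonidentity element of $G$ maps a simplex to itself, since it would fix the barycentre. We may therefore define $h$ on one simplex in each orbit and extend it equivariantly.

Send a vertex $v$ to any vertex of $F(v)$. Next suppose that $h$ is defined on the boundary of $\sigma$. By Lemma~\ref{lem:cost}(ii), it maps this boundary into $\Delta_{F(\sigma)}$, with $\cost_{F(\sigma)}$ at most $3(\dim\sigma-1)$. View $\sigma$ as the cone over its boundary, and extend $h$ using the homotopy in Lemma~\ref{lem:cost}(iii). This preserves \eqref{eq:invariant}.

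Finally, \eqref{eq:invariant} shows that $h(u)$ vanishes wherever $g(u)$ does. Together with Lemma~\ref{lem:cost}(i), it bounds the sum of the distances by $3D+6D$.
\end{proof}

\section{An arbitrary number of parts}\label{sec:parts}

We prove Theorem~\ref{thm:fractional} by splitting $E$ in stages, one for each prime-power factor of $n$. The sets produced at an intermediate stage are fractional, and are only close to unions of bases. We must also be able to split such a set while it moves along a path. We begin with the two lemmas that this requires.

\subsection{Splitting a moving set}

\begin{lemma}\label{lem:family}
Let $G$ be a group of order $q$, let $X$ be a free $G$-complex of dimension $D$, and let $N$ be a matroid on $E$. Let $L\ge1$, and let each of $A_0,\dots,A_L\subseteq E$ be a union of $q$ disjoint bases of $N$. Suppose that $s\colon[0,L]\to[0,1]^E$ is continuous and that
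\[
 \|s(t)-\one_{A_l}\|_1\le\delta\quad\text{and}\quad\|s(t)-\one_{A_{l+1}}\|_1\le\delta\qquad\text{for }0\le l<L,\ t\in[l,l+1].
\]
Then there are continuous maps $y_j\colon X\times[0,L]\to[0,1]^E$, for $j\in G$, such that $y_{\gamma j}(\gamma u,t)=y_j(u,t)$ for all $\gamma\in G$, and
\[
 \sum_{j\in G}y_j(u,t)=s(t),\qquad\sum_{j\in G}\dist_N(y_j(u,t))\le9(D+1)+2\delta.
\]
\end{lemma}

\begin{proof}
We apply Section~\ref{sec:rounding} with $J=G\cup\{*\}$, where $G$ acts on itself by translation and fixes $*$. Let $N_j=N$ for $j\in G$, and let $N_*$ be the uniform matroid on $E$ of rank $|E|-q\rk_N(E)$. The column $*$ records the unused elements.

If $A$ and $A'$ are unions of $q$ disjoint bases, let $P(A,A')$ consist of those $x\in P$ such that
\begin{equation}\label{eq:face}
 x(e,*)=0\ \text{ for }e\in A\cap A',\qquad x(e,j)=0\ \text{ for }e\notin A\cup A',\ j\in G.
\end{equation}
This is a $G$-invariant face of $P$. It contains the faces $P(A,A)$ and $P(A',A')$, which are nonempty.

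The $(D+1)$-skeleton of each of these faces is $D$-connected. Working one orbit of cells at a time, we can therefore construct a $G$-map from $X\times\{l\}$ to the $(D+1)$-skeleton of $P(A_l,A_l)$, for each $l$. We can then extend these maps over $X\times[l,l+1]$, with values in the $(D+1)$-skeleton of $P(A_l,A_{l+1})$. Triangulate $X\times[0,L]$ equivariantly and apply Theorem~\ref{thm:rounding}. We obtain a $G$-map $h\colon X\times[0,L]\to\Delta$ with $\sum_{j\in G}\dist_N(h_j)\le9(D+1)$. For $t\in[l,l+1]$, the matrix $h(u,t)$ satisfies \eqref{eq:face} with $A=A_l$ and $A'=A_{l+1}$.

Suppressing $u$ and $t$, define
\[
 y_j(e)=s(e)\big(h(e,j)+h(e,*)/q\big).
\]
These maps are continuous and equivariant, and their sum is $s$. For each $e$,
\[
 \sum_{j\in G}|y_j(e)-h(e,j)|\le(1-s(e))(1-h(e,*))+s(e)h(e,*).
\]
The right-hand side is $1-s(e)$ if $e\in A\cap A'$, is $s(e)$ if $e\notin A\cup A'$, and is at most $1$ otherwise. In every case it is at most $|s(e)-\one_A(e)|+|s(e)-\one_{A'}(e)|$. Hence $\sum_{j\in G}\|y_j-h_j\|_1\le2\delta$, and the lemma follows from the triangle inequality.
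\end{proof}

\subsection{A Borsuk--Ulam theorem with a parameter}

Let $p$ be prime, let $G$ be an elementary abelian $p$-group, and let $V$ be a real representation of $G$ of dimension $D\ge1$ with no nonzero fixed vector. We use the following standard fact, which underlies the prime-power Borsuk--Ulam theorem of Volovikov~\cite{Volovikov}: if $X$ is a $(D-1)$-connected free $G$-complex, then the vector bundle $X\times_GV\to X/G$ has nonzero Euler class in $H^D(X/G;\F_p)$. Indeed, the Euler class of $V$ is a product of nonzero linear forms in the polynomial part of $H^*(BG;\F_p)$, and the connectivity of $X$ makes $H^D(BG;\F_p)\to H^D(X/G;\F_p)$ injective.

The next lemma is a cohomological form of the separation argument in~\cite{AAK}.

\begin{lemma}\label{lem:BU}
With $G$, $V$ and $X$ as above, let $\Theta\colon X\times[0,L]\to V$ be a $G$-map, and let $c\colon X\times[0,L]\to\R$ be continuous and $G$-invariant. Suppose that $c$ is negative at every zero of $\Theta$ in $X\times\{0\}$, and positive at every zero of $\Theta$ in $X\times\{L\}$. Then $\Theta$ and $c$ have a common zero.
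\end{lemma}

\begin{proof}
All cohomology has coefficients in $\F_p$. The map $\Theta$ is a section of a vector bundle over $Y=(X/G)\times[0,L]$ whose Euler class $\xi\in H^D(Y)$ is nonzero. Let $Z\subseteq Y$ be the zero set of this section. If $c$ does not vanish on $Z$, then $Z$ is the disjoint union of compact sets $Z_-$ and $Z_+$, on which $c$ is negative and positive respectively.

Pulling back the Thom class along the section shows that $\xi$ is the image of a class in
\[
 H^D(Y,Y\setminus Z)\cong H^D(Y,Y\setminus Z_-)\oplus H^D(Y,Y\setminus Z_+),
\]
where the isomorphism comes from excision. Thus $\xi=\xi_-+\xi_+$, where $\xi_\pm$ restricts to zero on $Y\setminus Z_\pm$. Now $Y\setminus Z_-$ contains $(X/G)\times\{L\}$, which is a deformation retract of $Y$. So $\xi_-=0$. Using $(X/G)\times\{0\}$ in the same way gives $\xi_+=0$, a contradiction.
\end{proof}

\subsection{Induction on the factors of $n$}

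\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
The case $n=1$ is trivial. Otherwise write $n=q_1\cdots q_\ell$, where $q_1<\dots<q_\ell$ are powers of distinct primes. For $0\le i\le\ell$, let $m_i=n/(q_1\cdots q_i)$, and let $M_i$ be the matroid whose bases are the unions of $m_i$ disjoint bases of $M$. Then $M_\ell=M$, the only basis of $M_0$ is $E$, and each basis of $M_{i-1}$ is a union of $q_i$ disjoint bases of $M_i$.

Put $k=d+2$, and define
\[
 \delta_0=0,\qquad\delta_i=9k+\frac{2\delta_{i-1}}{q_i}\quad(1\le i\le\ell).
\]
We have $\delta_1=9k$. Since $q_2\ge3$ and $q_i\ge5$ for $i\ge3$, it follows by induction that $\delta_i\le15k$ for all $i$.

Choose $\rho>\max|\Phi|$, and let
\[
 \K_i=\{s\in[0,1]^E : \dist_{M_i}(s)\le\delta_i\},\qquad\mathcal C_i=\K_i\times[-\rho,\rho].
\]
The \emph{bottom} and \emph{top} of $\mathcal C_i$ are the sets $\K_i\times\{-\rho\}$ and $\K_i\times\{\rho\}$. Call $(s,a)\in\mathcal C_i$ \emph{splittable at level $i$} if $s$ is a sum of $m_i$ vectors $y\in\K_\ell$, each satisfying $\Phi(y)=a$ and $w(y)=w(s)/m_i$.

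We prove by downward induction on $i$ that there is a continuous function $\psi_i\colon\mathcal C_i\to\R$ that is negative on the bottom, is positive on the top, and vanishes only at points that are splittable at level $i$. This suffices: since $\K_0=\{\one_E\}$, the intermediate value theorem then gives a point $(\one_E,a)$ that is splittable at level $0$.

For $i=\ell$, take $\psi_\ell(s,a)=a-\Phi(s)$. Now suppose that $\psi_i$ has been constructed for some $i\ge1$, and write $q=q_i$. Let $Z$ be the set of points $(s,a)\in\mathcal C_{i-1}$ such that $s$ is a sum of $q$ vectors $y\in\K_i$, each satisfying
\[
 \psi_i(y,a)=0\qquad\text{and}\qquad w(y)=w(s)/q.
\]
Then $Z$ is compact and avoids the top and bottom of $\mathcal C_{i-1}$. Splitting each of the $q$ summands further shows that every point of $Z$ is splittable at level $i-1$.

The space $\mathcal C_{i-1}$ is the union of finitely many compact convex \emph{pieces}, one for each basis $A$ of $M_{i-1}$, given by the condition $\|s-\one_A\|_1\le\delta_{i-1}$. A \emph{walk} is a polygonal path each of whose segments lies in a single piece.

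\begin{claim}\label{claim:separate}
Every walk from the bottom of $\mathcal C_{i-1}$ to the top meets $Z$.
\end{claim}

\begin{proof}
Parametrise the walk as $(s(t),a(t))$ for $t\in[0,L]$, spending one unit of time on each segment and resting for one unit between consecutive segments. To both ends of the time interval spent on a segment, assign the basis of a piece containing that segment. This gives bases $A_0,\dots,A_L$ of $M_{i-1}$ that satisfy the hypothesis of Lemma~\ref{lem:family}, with $N=M_i$ and $\delta=\delta_{i-1}$.

Let $G$ be the elementary abelian group of order $q$. It acts by permuting coordinates on
\[
 V=\Big\{(v_j)_{j\in G}\in(\R^k)^G : \sum_jv_j=0\Big\}.
\]
This representation has dimension $D=k(q-1)$ and no nonzero fixed vector. Let $X$ be the join of $D+1$ copies of $G$, which is a $(D-1)$-connected free $G$-complex of dimension $D$. Take the maps $y_j=y_j(u,t)$ given by Lemma~\ref{lem:family}.

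By Tietze's theorem, extend $\psi_i$ continuously to $[0,1]^E\times[-\rho,\rho]$. For $j\in G$, put
\[
 \theta_j(u,t)=\big(\dist_{M_i}(y_j),\ \psi_i(y_j,a(t)),\ w(y_j)\big)\in\R^k.
\]
Let $\Theta(u,t)\in V$ be obtained from $(\theta_j)_{j\in G}$ by subtracting the mean of the $\theta_j$ from each of them. Let $c(u,t)$ be the mean of the numbers $\psi_i(y_j,a(t))$. Then $\Theta$ is a $G$-map and $c$ is $G$-invariant.

At a zero of $\Theta$, all the $\theta_j$ are equal. Since $D+1\le kq$, we then have
\[
 \dist_{M_i}(y_j)\le\frac{9(D+1)+2\delta_{i-1}}q\le\delta_i
\]
for every $j$. So $y_j\in\K_i$, and also $w(y_j)=w(s(t))/q$ and $\psi_i(y_j,a(t))=c(u,t)$. In particular, $c$ is negative at the zeros of $\Theta$ with $t=0$, and positive at those with $t=L$. Lemma~\ref{lem:BU} gives a common zero $(u,t)$ of $\Theta$ and $c$. At this time, $(s(t),a(t))\in Z$.
\end{proof}

Applying the claim to a vertical segment shows that $Z$ is nonempty. Let $U$ be the set of points that can be reached from the bottom of $\mathcal C_{i-1}$ by a walk avoiding $Z$. Then $U$ contains the bottom and, by the claim, is disjoint from the top.

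Given a point of $\mathcal C_{i-1}\setminus Z$, take a ball around it that avoids $Z$ and meets only the pieces containing that point. Every point of $\mathcal C_{i-1}$ in the ball is joined to the centre by a segment lying in a single piece. Hence $U$ is both open and closed in $\mathcal C_{i-1}\setminus Z$.

Define $\psi_{i-1}$ to be minus the Euclidean distance to $Z$ on $U$, and the distance to $Z$ elsewhere. This function is continuous, has the required signs, and has zero set $Z$. This completes the induction.
\end{proof}

\section{Integral partitions}\label{sec:integral}

It remains to round the vectors given by Theorem~\ref{thm:fractional}. In both proofs we use the fact that the sets $\{e : y_i(e)>1/2\}$ are pairwise disjoint.

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Define $\Phi(y)=\min_{S\subseteq E}\big(f(S)+\|y-\one_S\|_1\big)$. As $f$ is Lipschitz, we have $\Phi(\one_S)=f(S)$ for all $S$, and $|\Phi(y)-\Phi(y')|\le\|y-y'\|_1$ for all $y,y'$. Apply Theorem~\ref{thm:fractional}, put $\delta=15(d+2)$, and choose bases $B_i$ with $\|y_i-\one_{B_i}\|_1\le\delta$.

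The sets $I_i=\{e\in B_i : y_i(e)>1/2\}$ are independent and pairwise disjoint. Each $e\in B_i\setminus I_i$ contributes at least $1/2$ to $\|y_i-\one_{B_i}\|_1$, so $|I_i|\ge r-2\delta$. For these elements we also have $y_i(e)\le1-y_i(e)$, and so $\|y_i-\one_{I_i}\|_1\le\delta$.

Since $|E|=nr$, we may distribute the remaining elements to obtain a partition into sets $E_i\supseteq I_i$ of size $r$. Then $\rk(E_i)\ge r-2\delta$ and $\|y_i-\one_{E_i}\|_1\le3\delta$. It follows that $\|w(E_i)-w(E)/n\|_\infty\le3\delta$, and that each $f(E_i)$ is within $3\delta$ of the common value of the $\Phi(y_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Let $r$ be the rank of $M$. Add $nr-|E|$ dummy elements as coloops, truncate to rank $r$, and let $v$ ignore the dummies. Padding the given $n$ independent sets with dummies shows that the new matroid is an $n$-block matroid. It suffices to prove the theorem for this matroid and then delete the dummies.

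Let $v^*(S)$ be the maximum value of an independent subset of $S$. The function $v^*$ is nondecreasing, and
\[
 \Phi(y)=4\int_{1/2}^{3/4}v^*\big(\{e : y(e)>\tau\}\big)\,d\tau
\]
is continuous. Apply Theorem~\ref{thm:fractional} with $d=0$, and choose bases $B_i$ with $\|y_i-\one_{B_i}\|_1\le30$. Put $U_i=\{e : y_i(e)>1/2\}$ and $U_i'=\{e : y_i(e)>3/4\}$, so that $v^*(U_i')\le\Phi(y_i)\le v^*(U_i)$.

Since $v$ is nondecreasing, there is a maximal independent subset $A_i$ of $U_i$ with $v(A_i)=v^*(U_i)$. The sets $A_i$ are disjoint, and $|A_i|\ge|B_i\cap U_i|\ge r-60$. So they cover all but at most $60n$ elements.

Let $T_j=A_j\setminus U_j'$. Every element of $T_j$ contributes at least $1/4$ to $\|y_j-\one_{B_j}\|_1$, so $|T_j|\le120$. Finally,
\[
 v(A_j\setminus T_j)\le v^*(U_j')\le\Phi(y_j)=\Phi(y_i)\le v^*(U_i)=v(A_i).\qedhere
\]
\end{proof}

\section{Open Problems}\label{sec:open}

The main question we leave open is whether the loss of rank can be removed altogether.

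\begin{problem}\label{prob:bases}
Does Theorem~\ref{thm:main} hold with every $E_i$ a basis, if $180$ is replaced by a larger absolute constant?
\end{problem}

Already for $n=2$, a positive answer would imply a weak form of Gabow's serial exchange conjecture~\cite{Gabow}. Consider the bases whose complements are also bases, and join two of them if their symmetric difference has size at most $2c$. Suppose that no component of this graph contains both a basis and its complement. Assign the values $c$ and $-c$ to the components, giving opposite values to complementary components. This extends to a Lipschitz function for which the two values in every partition into bases differ by $2c$. A positive answer would therefore give, in every $2$-block matroid, a pair of complementary bases that can be swapped by exchanges of bounded size. Shah and Verma~\cite{SV} study a connection of this kind for exchanges of single elements.

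Our induction handles only one non-additive function, because it separates the top of a cylinder from its bottom. When $n$ is a prime power there is just one stage, and any continuous functions can be equalised in place of the coordinates of $w$. We do not know whether this extends to other values of $n$.

\begin{problem}
Is there, for every $n$, a version of Theorem~\ref{thm:main} that balances two Lipschitz functions simultaneously, with bounds independent of $r$?
\end{problem}

Finally, the use of Lemma~\ref{lem:BU} makes the proof non-constructive.

\begin{problem}
Given oracles for $M$ and $f$, can a partition as in Theorem~\ref{thm:main}, possibly with larger constants, be found in time polynomial in $|E|$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AAK} A. Akopyan, S. Avvakumov and R. Karasev. Convex fair partitions into an arbitrary number of pieces. arXiv:1804.03057.

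\bibitem{ALRV} H. Akrami, S. Liu, R. Raj and L. A. V\'egh. Matroids are equitable. arXiv:2507.12100.

\bibitem{AK} S. Avvakumov and R. Karasev. Equipartition of a segment. \emph{Mathematics of Operations Research} 48 (2023).

\bibitem{BFD} \emph{Balanced fair division}. Preprint, arXiv:2612.29275.

\bibitem{BKV} S. Balasubramanian, B. Kalyanasundaram and M. Velauthapillai. Achieving fairness with hard constraints in scheduling, matching, and matroid intersection. arXiv:2612.47190.

\bibitem{Barman} S. Barman. Equitable partitions under combinatorial constraints. arXiv:2612.24049.

\bibitem{BLRT} K. B\'erczi, S. Liu, V. Reis and J. Tarnawski. Weighted equitability and matroid-constrained discrepancy. arXiv:2608.13983.

\bibitem{BB} A. Biswas and S. Barman. Fair division under cardinality constraints. In \emph{Proceedings of IJCAI}, 2018.

\bibitem{DFS} A. Dror, M. Feldman and E. Segal-Halevi. On fair division under heterogeneous matroid constraints. \emph{Journal of Artificial Intelligence Research} 76 (2023).

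\bibitem{D} M. Dupr\'e la Tour. Balanced fair division for three agents under general valuations and laminar constraints. arXiv:2608.09437.

\bibitem{DI} M. Dupr\'e la Tour and A. Igarashi. From cake-cutting and necklace-splitting to fair division of indivisible items. arXiv:2608.04340.

\bibitem{FS} Z. Fekete and J. Szab\'o. Equitable partitions into spanning trees in a graph. \emph{Electronic Journal of Combinatorics} 18 (2011).

\bibitem{Gabow} H. Gabow. Decomposing symmetric exchanges in matroid bases. \emph{Mathematical Programming} 10 (1976).

\bibitem{GZ} F. Grandoni and R. Zenklusen. Optimization with more than one budget. arXiv:1002.2147.

\bibitem{HST} E. Hogan, A. Scott and D. Tsarev. Colour-balanced subgraphs. arXiv:2604.09449.

\bibitem{HMMS} A. Hollender, P. Manurangsi, R. Meka and W. Suksompong. Discrepancy beyond additive functions with applications to fair division. In \emph{Proceedings of ITCS}, 2026.

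\bibitem{LOSZ} A. Linhares, N. Olver, C. Swamy and R. Zenklusen. Approximate multi-matroid intersection via iterative refinement. arXiv:1811.09027.

\bibitem{Schrijver} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SV} N. Shah and P. Verma. Fair division under Boolean valuations: beyond normalization. arXiv:2608.29497.

\bibitem{Volovikov} A. Yu. Volovikov. On a topological generalization of the Tverberg theorem. \emph{Mathematical Notes} 59 (1996).

\end{thebibliography}
\end{document}
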